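# Optimal velocity-robust spin transfer in a Stern-Gerlach apparatus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A static magnetic field can turn the spin of an atomic beam with little sensitivity to the atomic velocity, at the price of a large field integral. This paper determines the least field integral exactly, for any rotation angle below $\pi$, any error $\epsilon$ and any band of velocities. If every atom slower than a given velocity must be transferred, the least integral, in units of precession angle, is asymptotic to $(2/\pi)\ln(1/\epsilon)$. Planar fields can do no better than the Dolph-Chebyshev law $\ln(1/\epsilon)$, so a twisted field makes the device shorter by a factor tending to $\pi/2$. For a thermal beam and a field integral $A$, the least mean error is $\exp[-(c+o(1))A^{2/3}]$, with $c=(9\pi^2/10)^{1/3}$ for general fields and $c=3/2$ for planar ones.

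## I. Introduction

Stern-Gerlach devices of the kind used in atom interferometry turn an atomic spin by sending it through a magnetic field of varying direction. Adiabatic following tolerates a spread of velocities, but it calls for a long device or a strong field. Impens and Guéry-Odelin [1] eased this trade-off with a shortcut to adiabaticity. They built a planar field from a Lewis-Riesenfeld invariant and found numerically that it outperforms a uniformly rotating field. They reported a fidelity of 99% for transit times within 10% of the design value. They did not determine the best possible trade-off.

A change of velocity acts on the spin as an error in the pulse amplitude. Such errors have been treated by invariant-based design [2], by optimal control at low orders of robustness [3], and by composite pulses that are optimal within a fixed family [4]. When all slower passages must succeed, the best law known to me is that of Dolph and Klopfenstein [5]. It underlies fixed-point quantum search [6], and window functions of this kind are used in fast adiabatic gates [7]. It costs a field integral of about $\ln(1/\epsilon)$.

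This article shows that the Dolph-Chebyshev law is optimal only among planar fields, and it finds the unrestricted optimum. A planar field responds identically to the velocities $v$ and $-v$, so it spends resources on suppressing errors that never occur. A twist removes this symmetry. Berry [8] showed that a fixed twist multiplies the nonadiabatic transition probability by a constant. An optimized twist turns out to change the exponent itself.

Section II sets up the problem and treats planar fields. Section III shows how to obtain a field from a prescribed error curve. Section IV gives the optimum for every velocity band, the resulting speed-up, and the optimum for thermal beams.

## II. Efficiency of a Stern-Gerlach device with a planar magnetic field

As in Ref. [1], an atom moves along an axis at constant velocity $v$, with Hamiltonian $-\gamma\,\mathbf B(s)\cdot\hat{\mathbf J}$, and the on-axis field $\mathbf B(s)$, $0\le s\le L$, may be chosen freely. Fix a reference velocity $v_0$ and set

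$$
\lambda=\frac{v_0}{v},\qquad A=\frac{|\gamma|}{v_0}\int_0^L\|\mathbf B(s)\|\,ds .
$$

I call $A$ the *area* of the field. With the accumulated area $x\in[0,A]$ as coordinate, the spin-1/2 propagator obeys

$$
i\,\partial_xU=\tfrac{\lambda}{2}\,\mathbf n(x)\cdot\boldsymbol\sigma\,U, \tag{1}
$$

where $\mathbf n$ is the unit vector along $-\gamma\mathbf B$. Any curve $\mathbf n(x)$ can be realized with a field of constant modulus. Minimizing $A$ therefore minimizes both resources of Ref. [1], the average field and the maximum field.

In Ref. [1] the resilience is assessed by reading the fidelity at shifted times along a fixed temporal profile. In a static magnet a change of velocity rescales the whole profile, and this is what $\lambda$ describes.

The spin must be carried from a direction $\mathbf n_i$ to a direction $\mathbf n_f$, separated by an angle $\Theta\in(0,\pi)$. The *error curve* is

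$$
q(\lambda)=|\langle-\mathbf n_f|U(\lambda)|\mathbf n_i\rangle|^2,\qquad q(0)=p:=\sin^2(\Theta/2).
$$

For a spin $J$ in the state $m=J$, the fidelity is $\mathcal F=(1-q)^{2J}$. Reference [1] has $J=1$ and $p=1/2$.

Take $v_0=v_{\max}$ and $r=v_{\max}/v_{\min}\in(1,\infty]$. For $0<\epsilon<p$, let $A_*(\epsilon,r)$ be the infimum of the areas of fields with $q\le\epsilon$ on $1\le\lambda\le r$. Define $h>Y>0$ by

$$
\epsilon\cosh^2h=1,\qquad \epsilon\cosh^2Y=p .
$$

Let $\mathcal C_A$ be the class of entire functions of exponential type at most $A$ that take values in $[0,1]$ on the real axis. By the Phragmén-Lindelöf principle they satisfy $|q(\lambda)|\le e^{A|\mathrm{Im}\,\lambda|}$. Equation (1) gives $\|U(\lambda)\|\le e^{A|\mathrm{Im}\,\lambda|/2}$, so **every error curve belongs to $\mathcal C_A$**.

Call a field *planar* if it stays in the plane of $\mathbf n_i$ and $\mathbf n_f$, as all the fields of Ref. [1] do. Taking this to be the $xz$ plane makes the Hamiltonian and both spinors real. Then $U(-\lambda)=\overline{U(\lambda)}$ for real $\lambda$, so **the error curve of a planar field is even**.

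The uniformly rotating field has $q=\Theta^2\Omega^{-2}\sin^2(\Omega/2)$, with $\Omega=(\Theta^2+A^2\lambda^2)^{1/2}$. For $r=\infty$ it thus needs $(\Theta^2+A^2)^{1/2}\ge\Theta/\sqrt\epsilon-2\pi$. The best planar field obeys the Dolph-Chebyshev law [5,6], which serves as the benchmark.

**Proposition.** *For $r=\infty$, the infimum of the area over planar fields is $A_{\rm pl}=2Y=\ln(1/\epsilon)+O(1)$.*

*Proof.* Since $q$ is even, $f(\zeta)=2q(\sqrt{1+\zeta^2})/\epsilon-1$ is entire, of type at most $A$. It takes values in $[-1,1]$ on the real axis. The Duffin-Schaeffer inequality [9] gives $f(i)\le\cosh A$, that is, $p\le\epsilon\cosh^2(A/2)$.

Conversely, the even function $\epsilon\cos^2(Y\sqrt{\lambda^2-1})$ lies in $\mathcal C_{2Y}$, equals $p$ at $0$, and is at most $\epsilon$ for $\lambda\ge1$. Theorem 1 below turns it into a planar field. ∎

## III. Determination of the magnetic field from the error curve

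Reverse engineering usually prescribes the trajectory of the spin at one velocity. Here one prescribes the final error at all velocities.

**Theorem 1.** *Let $q\in\mathcal C_A$ with $q(0)=p$, and let $\eta>0$. Then*

$$
\tilde q(\lambda)=q(\lambda)\,\mathrm{sinc}^2(\eta\lambda/2)
$$

*is exactly the error curve of a continuous field of constant modulus and area $A'=A+\eta$, with $\mathbf n(0)=\mathbf n_i$ and $\mathbf n(A')=\mathbf n_f$. If $q$ is even, the field can be taken planar.*

Since $\tilde q\le q$, the design problem reduces to an extremal problem in $\mathcal C_A$. The end conditions on the field imposed in Ref. [1] cost nothing.

The first step of the proof is the Shinnar-Le Roux recursion, also used in quantum signal processing [10]. The second is a continuum limit. A related correspondence is known in inverse scattering [11].

### A. Piecewise constant fields

We have $\sup_{\mathbb R}\tilde q<1$ and $\tilde q=O(\lambda^{-2})$. For a large integer $m$, put $\tau=A'/m$ and

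$$
q_m(\lambda)=\sum_{j\in\mathbb Z}\tilde q(\lambda+2\pi j/\tau).
$$

By the Paley-Wiener theorem and Poisson summation, $q_m$ is a trigonometric polynomial of degree at most $m$ in $\zeta=e^{i\tau\lambda}$. On $|\lambda|\le\pi/\tau$ it differs from $\tilde q$ by $O(\tau^2)$. Hence $0\le q_m\le c<1$ for all large $m$.

The Fejér-Riesz theorem provides polynomials $P,Q$ of degree at most $m$ such that $|P|^2=1-q_m$ and $|Q|^2=q_m$ on $|\zeta|=1$. We choose $P$ without zeros in the closed unit disc. Both can be taken real if $q$ is even.

Let $\mathbf c_0\neq0$ and $\mathbf c_m$ be the coefficients of $\zeta^0$ and $\zeta^m$ in the column $(P,Q)^T$. They are orthogonal, because $|P|^2+|Q|^2=1$. Choose a unitary matrix $V_m$ whose first column is $\mathbf c_0/\|\mathbf c_0\|$. Then $V_m^{-1}(P,Q)^T$ equals $D=\mathrm{diag}(1,\zeta)$ times a column of the same kind, of degree at most $m-1$. By induction,

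$$
(P,Q)^T=V_mDV_{m-1}D\cdots DV_0\,e_1. \tag{2}
$$

Put $T_j=V_j\cdots V_0$. Let $\mathbf n_j$ be the Bloch vector of $T_j^{-1}e_1$, and $\mathbf n_{-1}$ that of $e_1$. The matrix product in (2) equals

$$
T_m\,(T_{m-1}^{-1}DT_{m-1})\cdots(T_0^{-1}DT_0).
$$

Up to a phase, $T_j^{-1}DT_j=\exp(-i\tau\lambda\,\mathbf n_j\cdot\boldsymbol\sigma/2)$. So $q_m$ is the error curve, from $\mathbf n_{-1}$ to $\mathbf n_m$, of the field that takes the directions $\mathbf n_0,\dots,\mathbf n_{m-1}$, each over an area $\tau$.

### B. Continuum limit and boundary conditions

Let $\chi_j$ be the angle between $\mathbf n_{j-1}$ and $\mathbf n_j$, so that $\cos(\chi_j/2)=|(V_j)_{11}|$. Setting $\zeta=0$ in (2) gives $|P(0)|=\prod_j\cos(\chi_j/2)$. Since $\ln|P|$ is harmonic in the disc,

$$
\frac18\sum_{j=0}^m\chi_j^2\le-\ln|P(0)|=-\frac{\tau}{4\pi}\int_{-\pi/\tau}^{\pi/\tau}\ln(1-q_m)\,d\lambda\le C\tau .
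$$

The constant does not depend on $m$, because the integral of $q_m$ over a period equals $\int_{\mathbb R}\tilde q$. The Cauchy-Schwarz inequality now gives $\|\mathbf n_j-\mathbf n_k\|\le C'\sqrt{\tau|j-k|}$.

By the Arzelà-Ascoli theorem, a subsequence of these profiles converges uniformly to a continuous curve $\mathbf n(x)$, with $\mathbf n_{-1}\to\mathbf n(0)$ and $\mathbf n_m\to\mathbf n(A')$. The propagators converge for each $\lambda$. The error curve of the limit, from $\mathbf n(0)$ to $\mathbf n(A')$, is therefore $\tilde q$.

As $\tilde q(0)=p$, the two end directions make the angle $\Theta$. A rigid rotation brings them onto $\mathbf n_i$ and $\mathbf n_f$. If $q$ is even, the $V_j$ can be chosen real and all the $\mathbf n_j$ lie in one plane. ∎

## IV. Optimal magnetic spin driving

### A. Exact optimum for an arbitrary velocity band

The optimum is expressed through a conformal map. For an integer $N\ge1$ and $0<t\le h$, let $\Pi_{N,t}$ be the upper half of the $w$ plane with the vertical slits $[k\pi,k\pi+ih_k]$ removed, where

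$$
h_k=h\ \ (k\le0\text{ or }k>N),\qquad h_k=0\ \ (0<k<N),\qquad h_N=t .
$$

Let $\Pi_\infty$ be the comb with $h_k=h$ for $k\le0$ and $h_k=0$ for $k>0$.

Let $\theta$ map the upper half-plane conformally onto the comb, with $\theta(iy)/iy\to1$ as $y\to\infty$, and with $\theta(0)$ at the right foot of the slit $k=0$. I use the following standard facts [12].

* One has $0\le\mathrm{Im}\,\theta(z)-\mathrm{Im}\,z\le h$ and $\theta'(iy)\to1$.
* The function $\cos\theta$ extends to a real entire function of type 1. Its zeros $z_k$ and its critical points $m_k=\theta^{-1}(k\pi+ih_k)$ are real and simple, with $m_k<z_k<m_{k+1}$.
* The function $M=\mathrm{Im}\,\theta^{-1}$ is positive and harmonic, vanishes on the boundary, and differs from $\mathrm{Im}\,w$ by a bounded amount. The length of the preimage of a boundary arc is the flux of $M$ through that arc.

The last fact also holds for the comparison domains used below. With the maximum principle it gives a *comparison principle*: enlarging the domain increases $M$, and so lengthens the preimage of any boundary arc that is kept.

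Define $d>0$ by $\theta(-d)=iY$, on the right side of the slit $k=0$. Choose $\ell>0$ as follows.

* If $t<h$, then $\theta(\ell)$ is the left foot of the slit $N$.
* If $t=h$, then $\theta(\ell)$ is any point of the floor segment $[(N-1)\pi,N\pi]$.
* For $\Pi_\infty$, put $\ell=\infty$.

**Theorem 2.** *For each such choice,*

$$
A_*(\epsilon,\,1+\ell/d)=2d,
$$

*and an optimal curve in $\mathcal C_{2d}$ is $q(\lambda)=\epsilon\cos^2\theta\big(d(\lambda-1)\big)$. Every ratio $r\in(1,\infty]$ is of the form $1+\ell/d$.*

For $\ell=\infty$, the underlying problem on entire functions and its half-infinite comb are due to Eremenko [13]. The alternation argument below follows Eremenko and Yuditskii [14].

*Proof.* Put $\Phi=\epsilon\cos^2\theta$. Then $\Phi\in\mathcal C_2$, $\Phi(-d)=p$, and $\Phi\le\epsilon$ on $[0,\ell]$. Theorem 1 gives $A_*\le2d$.

Suppose that a field of area less than $2d$ meets the specification, and let $q$ be its error curve. Then $G(z)=q(1+z/d)$ has type less than 2. Replace $G$ by $sG+(1-s)\epsilon/2$, where $s=\mathrm{sinc}^2\big(\eta(z+d)\big)$ and $\eta$ is small. The type remains less than 2, and now

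$$
G(-d)=p,\qquad 0<G<1\ \text{ on }\mathbb R,\qquad G<\epsilon\ \text{ on }[0,\ell].
$$

Call *nodes* the points $z_k$ and $m_k$, with $m_N$ replaced by $\ell$ if $t<h$. This replacement preserves their order. The nodes are exactly the zeros, all simple, of $\Psi=\Phi'$, or of $\Psi=\Phi'(z)(z-\ell)/(z-m_N)$ if $t<h$.

Let $H=G-\Phi$. At each $z_k$ we have $\Phi=0$, so $H>0$. At every other node, either $\Phi=1$, or $\Phi=\epsilon$ and the node lies in $[0,\ell]$. In both cases $H<0$. Thus $H$ has a zero $y_j$ between any two consecutive nodes $x_j<x_{j+1}$.

Next, $m_0<-d<0<z_0$, and

$$
H(m_0)<0,\qquad H(-d)=0,\qquad H(0)<0,\qquad H(z_0)>0 .
$$

So the selected zero between $m_0$ and $z_0$ can be taken in $(0,z_0)$. The function $H$ then has two further zeros $\beta_1,\beta_2\in(m_0,0)$, counted with multiplicity.

Because the sequences interlace, the product $X(z)=\prod_j(1-z/y_j)/(1-z/x_j)$ converges, and its imaginary part has constant sign in the upper half-plane [15, Ch. VII]. Hence $|X(iy)|\ge c/|y|$ for large $|y|$. The function

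$$
Z=\frac{H}{\Psi X\,(z-\beta_1)(z-\beta_2)}
$$

is entire. From $\Phi'=-\epsilon\theta'\sin2\theta$ we get $|\Psi(iy)|\ge ce^{2|y|}$ for large $|y|$, while $|H(iy)|\le2e^{2|y|}$. Therefore $Z(iy)=O(1/|y|)$.

Each factor of $Z$ is a quotient of bounded analytic functions in each half-plane. By Krein's theorem [15], such an entire function has exponential type, equal to its growth rate along the imaginary axis. So $Z$ has type zero and tends to zero along a line, which forces $Z\equiv0$. This contradicts $H(0)<0$.

It remains to show that all finite ratios occur. Start from $N=1$, $t=h$ and $\ell\to0$. Move $\theta(\ell)$ to $N\pi$, then lower $t$ to zero. This reaches $\Pi_{N+1,h}$, and the process repeats. By Carathéodory's convergence theorem, $d$ and $\ell$ vary continuously along the way.

Comparison with a single slit, whose inverse map is $\sqrt{w^2+h^2}-h$, gives $d\le h$. Finally, $\Phi$ has at least $N-1$ zeros in $[0,\ell]$, so Jensen's formula centred at $-d$ shows that $\ell\to\infty$ with $N$. ∎

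As a check, for $N=1$ and $t=h$ one has $\Phi=\cos^2(z+\mathrm{const})$. The theorem then returns the ordinary speed limit $2(\arcsin\sqrt p-\arcsin\sqrt\epsilon)$. It shows that this limit survives on sufficiently narrow bands.

### B. Speed-up offered by a twisted magnetic field

**Theorem 3.** *(a) Let $\psi\in(0,\pi)$ solve $\psi-\sin\psi=\pi(1-Y/h)$. For every $0<\epsilon<p$,*

$$
\frac{2h}{\pi}(1+\cos\psi)\;\le\;A_*(\epsilon,\infty)\;\le\;2\Big(h-\sqrt{h^2-Y^2}\Big)\;<\;A_{\rm pl}. \tag{3}
$$

*(b) As $\epsilon\to0$ at fixed $p$,*

$$
A_*(\epsilon,\infty)=\frac2\pi\ln\frac1\epsilon+O\Big(\ln^{1/3}\frac1\epsilon\Big),
\qquad\text{so that}\qquad \frac{A_{\rm pl}}{A_*}\to\frac\pi2 .
$$

*(c) For fixed finite $r$, put $k'=(r-1)/(r+1)$ and $k=\sqrt{1-k'^2}$. With $K$ and $E$ the complete elliptic integrals,*

$$
\lim_{\epsilon\to0}\frac{A_*(\epsilon,r)}{\ln(1/\epsilon)}=\frac{1-k'}{K(k)-E(k)} .
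$$

*Proof of (a).* The comb $\Pi_\infty$ is contained in the half-plane with the single slit $k=0$. This gives $d\le h-\sqrt{h^2-Y^2}$, which is less than $Y$.

The comb contains the step domain $\{\mathrm{Im}\,w>h\}\cup\{\mathrm{Re}\,w>0,\ \mathrm{Im}\,w>0\}$. The map onto this domain has derivative $\sqrt{(z+a)/z}$, with $a=2h/\pi$. It sends $-a\cos^2(\psi/2)$ to $i[h-\frac a2(\psi-\sin\psi)]=iY$. Hence $2d\ge a(1+\cos\psi)$. ∎

*Proof of (b).* As $\epsilon\to0$, we have $2h=\ln(1/\epsilon)+O(1)$ and $h-Y\to\frac12\ln(1/p)$. So $\psi=O(h^{-1/3})$, and (3) gives $A_*\ge4h/\pi-O(h^{1/3})$.

An explicit error curve matches this bound. Keep $a=2h/\pi$ and consider the Coulomb-type wave

$$
\varphi(z)=e^{-iz}\,{}_1F_1\!\big(\tfrac14-\tfrac{ia}2;\tfrac12;2iz\big),
\qquad z\varphi''+\tfrac12\varphi'+(z-a)\varphi=0,\quad\varphi(0)=1 .
$$

It is a real entire function of type 1. We examine it on three ranges.

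*Negative $z$.* The function $y(s)=\varphi(-s^2)$ obeys $y''=-4(a+s^2)y$. The quantity $y^2+y'^2/[4(a+s^2)]$ is nonincreasing for $s\ge0$. Hence $|\varphi|\le1$ for $z\le0$.

*The barrier $0\le z\le a$.* Now $y(s)=\varphi(s^2)$ obeys $y''=\omega^2y$, with $\omega=2\sqrt{a-s^2}$ decreasing. So $y$ is positive and increasing. Put $C(s)=\cosh\int_0^s\omega$. Then $C''\le\omega^2C$, whence $(y'C-yC')'\ge0$ and $y\ge C$. In particular,

$$
\varphi(a)\ge\cosh(\pi a/2)=\epsilon^{-1/2}.
$$

*Beyond the barrier.* Keep $y(s)=\varphi(s^2)$, and put $\xi=s-\sqrt a$ and $g=y'/y$. Up to the first zero $s_1>\sqrt a$ of $y'$, we have $g\ge0$ and $g'\le-8\sqrt a\,\xi-g^2$. Thus $(\xi^2g)'\le1-8\sqrt a\,\xi^3$. Integration gives $s_1-\sqrt a\le(4a)^{-1/6}$, so

$$
z_1:=s_1^2\le a+(4a)^{1/3}+(4a)^{-1/3}.
$$

For $s\ge s_1$, the quantity $y^2+y'^2/[4(s^2-a)]$ is nonincreasing. Therefore $\varphi(z_1)\ge\epsilon^{-1/2}$ is the maximum of $|\varphi|$ on the real axis.

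Since $\varphi(0)^2<p\,\varphi(z_1)^2$, there is $z_*\in(0,z_1)$ with $\varphi(z_*)^2=p\,\varphi(z_1)^2$. The curve

$$
q(\lambda)=\frac{\varphi\big(z_*(1-\lambda)\big)^2}{\varphi(z_1)^2} \tag{4}
$$

lies in $\mathcal C_{2z_*}$, equals $p$ at $0$, and is at most $\epsilon$ for $\lambda\ge1$. Theorem 1 gives $A_*\le2z_1\le4h/\pi+O(h^{1/3})$. ∎

*Proof of (c).* The comb $\Pi_{N,h}$ contains the notched domain

$$
\mathcal D=\{\mathrm{Im}\,w>h\}\cup\{0<\mathrm{Re}\,w<W,\ \mathrm{Im}\,w>0\},\qquad W=N\pi .
$$

Up to a translation in $z$, the map onto $\mathcal D$ has derivative $[(z^2-R^2)/(z^2-k'^2R^2)]^{1/2}$, where

$$
h=R\,[K(k)-E(k)],\qquad W=2R\,E(k').
$$

The preimage of each wall has length $R(1-k')$, and that of the floor has length $2Rk'$. By uniqueness of the normalized map, $k'$ is a continuous function of $W/h$. Let $h\to\infty$, choose $N$ so that $k'$ tends to any prescribed value in $(0,1)$, and take $\theta(\ell)=N\pi$.

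Consider $\Delta=M_\Pi-M_{\mathcal D}\ge0$, which is bounded and vanishes on the walls and the floor. Each point of the two top edges of $\mathcal D$ lies within $\pi/2$ of the tip of a slit of height $h$. Comparison with that single slit gives $M_\Pi\le C\sqrt h$ there. By the maximum principle, $\Delta\le C\sqrt h$ throughout $\mathcal D$.

Odd reflections in the walls and the floor extend $\Delta$ from the notch to the strip $|\mathrm{Im}\,w|<h$. Hence $|\nabla\Delta|\le C\sqrt h/(h-|\mathrm{Im}\,w|)$ in the notch. The flux of $\Delta$ is then $O(\sqrt h\ln h)$ through $[0,iY]$ and $O(\sqrt h)$ through the floor. The flux of $M_{\mathcal D}$ through $[iY,ih]$ is at most $\sqrt{h^2-Y^2}=O(\sqrt h)$, again by comparison with a single slit. Thus

$$
d=R(1-k')+o(h),\qquad \ell=2Rk'+o(h).
$$

Theorem 2 gives the stated limit along ratios $1+\ell/d$ that tend to $(1+k')/(1-k')$. Since $A_*$ is monotone in $r$ and the limit is continuous in $k'$, it also holds at each fixed $r$. ∎

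The gain is already large at moderate fidelities. The table evaluates the closed formulas above for the transfer of Ref. [1], with $J=1$ and $\Theta=\pi/2$. It gives the area needed to guarantee the stated fidelity for *all* $v\le v_0$.

| $1-\mathcal F$ at most | $\epsilon$ | Uniform rotation | Best planar field | Best field, from (3) |
|---|---|---|---|---|
| $10^{-2}$ | $5\times10^{-3}$ | $>15$ | $5.99$ | $2.72$ to $3.72$ |
| $10^{-5}$ | $5\times10^{-6}$ | $>690$ | $12.90$ | $6.65$ to $9.31$ |
| $10^{-8}$ | $5\times10^{-9}$ | $>2.2\times10^4$ | $19.81$ | $10.7$ to $15.3$ |

The example of Ref. [1] has $\gamma\simeq\mu_B/\hbar$, a peak field of 0.22 G and a transit time of 2 μs, that is, a length of 2 cm at 10 km/s. By the first row, a twisted field of modulus 0.22 G and length 1.93 cm achieves $\mathcal F\ge99\%$ for every atom slower than 10 km/s. A planar field with the same peak value needs more than 3 cm to do so.

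### C. Fidelity of the spin transfer for a thermal beam

A thermal beam has no maximum velocity. Let $\varrho(v)$ be its velocity density. Assume that $\ln\varrho$ is locally integrable on $[0,\infty)$ and that $\ln\varrho(v)\sim-v^2/u^2$ as $v\to\infty$. This covers effusive and supersonic beams. Take $v_0=u$, and let $\bar q(A)$ be the infimum of $\int\varrho(v)\,q(u/v)\,dv$ over fields of area at most $A$.

**Theorem 4.** *As $A\to\infty$, $-\ln\bar q(A)\sim c\,A^{2/3}$, with*

$$
c=\Big(\frac{9\pi^2}{10}\Big)^{1/3}\simeq2.07\ \text{ for general fields},\qquad c=\frac32\ \text{ for planar fields}.
$$

*At equal mean error, the twist thus reduces the area by a factor tending to $2\pi/\sqrt{15}\simeq1.62$.*

The same exponents hold for the mean infidelity of any spin $J$, since $q\le1-\mathcal F\le2Jq$.

*Proof.* Put $S=A^{2/3}$ and use the variable $x=A^{1/3}\lambda$. Error curves then belong to $\mathcal C_S$, and $v^2/u^2=S/x^2$. The two cases are treated together, with these constants:

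| | $\kappa$ | $b^3$ | $g(x)$ for $0\le x\le1$ |
|---|---|---|---|
| general | $\pi/2$ | $32/(15\pi)$ | $\arcsin\sqrt x-\sqrt{x(1-x)}$ |
| planar | $1$ | $1$ | $1-\sqrt{1-x^2}$ |

Set $g=\kappa$ for $x\ge1$. In both cases $c=3\kappa b/2$ and $3b^3\int_0^1(\kappa-g(y))\,y\,dy=1$.

Let $f\in\mathcal C_\sigma$ and $-\alpha<x<\beta$. Consider the plane cut along $(-\infty,-\alpha]$ and $[\beta,\infty)$. There the function $\ln|f(z)|-\sigma\,\mathrm{Re}\sqrt{(z+\alpha)(\beta-z)}$ is subharmonic and bounded above. Therefore

$$
\ln f(x)\le\sigma\sqrt{(x+\alpha)(\beta-x)}+\int_{\rm cuts}\ln f(t)\,\omega_x(t)\,dt, \tag{5}
$$

where the density of the harmonic measure is

$$
\omega_x(t)=\frac1{\pi|t-x|}\sqrt{\frac{(x+\alpha)(\beta-x)}{(t+\alpha)(t-\beta)}} .
$$

*No field does better.* Apply (5) to $q$ at $x=0$, with $\beta=b$. Let $\nu$ be the probability density on $[b,\infty)$ proportional to $\omega_0$. In the general case, drop the left cut, on which $\ln q\le0$, and put $\mu_0=\int_b^\infty\omega_0$. In the planar case, take $\alpha=b$, use evenness, and put $\mu_0=1$. In both cases,

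$$
\ln p\le S\sqrt{\alpha b}+\mu_0\int\nu\ln q .
$$

Let $\hat\varrho$ be the density of $x$ in the beam. Jensen's inequality gives

$$
\int\nu\ln q\le\ln\int\hat\varrho\,q+\int\nu\ln\nu-\int\nu\ln\hat\varrho .
$$

For any $\eta>0$, $-\ln\varrho(v)$ is at most $(1+\eta)v^2/u^2$ plus an integrable function of compact support. Since $\nu=O(x^{-2})$ at infinity, that function contributes $o(1)$. The Jacobian from $v$ to $x$ contributes $O(\ln A)$. Hence

$$
\limsup_{A\to\infty}\frac{-\ln\bar q}{S}\le\frac{\sqrt{\alpha b}}{\mu_0}+\int\frac{\nu(x)}{x^2}\,dx .
$$

In the planar case the right side is $b+1/(2b^2)=3/2$. In the general case let $\alpha\to0$. Then $\mu_0\sim(2/\pi)\sqrt{\alpha/b}$ and $\nu\to b/(2x^{3/2}\sqrt{x-b})$. The right side tends to $\pi b/2+8/(15b^2)=3\pi b/4=c$.

*The bound is reached.* For any fixed $p'\in(0,1)$ and all large $\sigma$, there is $f_\sigma\in\mathcal C_\sigma$ with $f_\sigma(0)=p'$ and

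$$
\ln f_\sigma(x)\le-\sigma g(x)+o(\sigma)\quad\text{uniformly for }x\ge0. \tag{6}
$$

In the planar case take the even function $p'\cos^2\!\big(\frac\sigma2\sqrt{x^2-1}\big)/\cosh^2\frac\sigma2$. In the general case take the curve (4), which gives (6) for $x\ge1$. For $0<x<1$, apply (5) with $\alpha=0$ and $\beta=1$, noting that the right cut has harmonic measure $\frac2\pi\arcsin\sqrt x$.

We now superpose these curves, following an idea from weighted potential theory [16]. Let $d\mu=3b^3t^{-4}dt$, a probability measure on $[b,\infty)$. For every $x>0$,

$$
\int t\,g(x/t)\,d\mu\;\ge\;c-\int_x^\infty t\,[\kappa-g(x/t)]\,\frac{3b^3\,dt}{t^4}\;=\;c-\frac1{x^2}. \tag{7}
$$

Given $\eta>0$, truncate $\mu$ and replace it by finitely many atoms $\mu_j$ at points $t_j$, $1\le j\le n$, with $\sum_j\mu_j<1$. Since $g$ is bounded and uniformly continuous, this can be done so that the left side of (7) decreases by at most $\eta$, uniformly in $x$. Take $p'=p^{1/n}$ and

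$$
q(x)=\prod_{j=1}^nf_{S\mu_jt_j}(x/t_j).
$$

This curve has type at most $S\sum_j\mu_j<S$, and $q(0)=p$. By Theorem 1, a field of area at most $A$ has an error no larger than $q$, and it is planar in the planar case. For large $S$, (6) and (7) give

$$
\ln q\le-(c-2\eta)S+v^2/u^2 .
$$

Atoms with $v^2/u^2\le cS$ therefore contribute at most $e^{-(c-2\eta)S+o(S)}$ to the mean error. The others have total probability $e^{-cS+o(S)}$. Letting $\eta\to0$ completes the proof. ∎

In summary, the trade-off between field, length and velocity spread raised in Ref. [1] has an exact solution, given by Theorem 2. For beams that extend down to zero velocity, planar fields are never optimal. At high fidelity they need $\pi/2$ times more field integral under a velocity cutoff, and $2\pi/\sqrt{15}$ times more for a thermal beam. These results hold in the model of Ref. [1], which neglects the transverse variation of the field and its action on the atomic trajectory. The optimal areas are infima, approached by continuous fields of constant modulus that follow from the recursion (2). No bound on the field gradient has been imposed, and finding the optimum under such a bound remains open.

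## References

1. F. Impens and D. Guéry-Odelin, *Shortcut to adiabaticity in a Stern-Gerlach apparatus*, arXiv:1707.04288.
2. A. Ruschhaupt, X. Chen, D. Alonso and J. G. Muga, New J. Phys. **14**, 093040 (2012).
3. L. Van Damme, Q. Ansel, S. J. Glaser and D. Sugny, arXiv:1704.07653; G. Dridi, K. Liu and S. Guérin, Phys. Rev. Lett. **125**, 250403 (2020); X. Cao, J. Cui, M. H. Yung and R.-B. Wu, arXiv:2309.05360.
4. G. H. Low, T. J. Yoder and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016).
5. C. L. Dolph, Proc. IRE **34**, 335 (1946); R. W. Klopfenstein, Proc. IRE **44**, 31 (1956).
6. T. J. Yoder, G. H. Low and I. L. Chuang, Phys. Rev. Lett. **113**, 210501 (2014).
7. J. M. Martinis and M. R. Geller, Phys. Rev. A **90**, 022307 (2014); Q. Ding *et al.*, arXiv:2407.02722.
8. M. V. Berry, Proc. R. Soc. Lond. A **430**, 405 (1990).
9. R. P. Boas, *Entire Functions* (Academic Press, 1954), Ch. 6. A real entire function of type at most $A$, bounded by 1 on the real axis, satisfies $|f(z)|\le\cosh(A\,\mathrm{Im}\,z)$.
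10. J. Pauly, P. Le Roux, D. Nishimura and A. Macovski, IEEE Trans. Med. Imaging **10**, 53 (1991); J. Haah, Quantum **3**, 190 (2019); D. Motlagh and N. Wiebe, arXiv:2308.01501.
11. S. Wahls, *Generation of time-limited signals in the nonlinear Fourier domain via b-modulation*, Proc. ECOC (2017).
12. V. A. Marchenko and I. V. Ostrovskii, Math. USSR Sb. **26**, 493 (1975); A. Eremenko and P. Yuditskii, *Comb functions*, arXiv:1109.1464.
13. A. Eremenko, *Entire functions bounded on the real axis*, Soviet Math. Dokl. **37**, 693 (1988).
14. A. Eremenko and P. Yuditskii, arXiv:1008.3765, Sec. 9.
15. B. Ya. Levin, *Distribution of Zeros of Entire Functions* (AMS, 1980); *Lectures on Entire Functions* (AMS, 1996).
16. V. S. Buyarov and E. A. Rakhmanov, Sb. Math. **190**, 791 (1999).
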